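\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\bbG}{{\mathbb G}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\GO}{\operatorname{GO}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Char}{\operatorname{char}}
\newcommand{\ed}{\operatorname{ed}}
\newcommand{\trdeg}{\operatorname{trdeg}}

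\begin{document}

\title[The Gille--Reichstein bound]{A short proof of the Gille--Reichstein
bound on essential dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{11E72, 20G10, 20G15}
\keywords{Linear algebraic group, essential dimension, loop torsor,
Hahn series, Cartan decomposition}

\begin{abstract}
Let $H$ be a finite abelian subgroup of a connected reductive group $G$
over an algebraically closed field in which $|H|$ is invertible.
Gille and Reichstein proved Serre's conjecture that
$\ed(G) \ge \rank H - \rank C_G(H)^0$, as well as its analogue at a prime.
We give a short proof of both inequalities, the same in every
characteristic. It needs no group compactifications, no reduction of
structure to a finite subgroup, and no ramification theory.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a linear algebraic group over an algebraically closed field $k$.
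All fields below contain $k$. A class $\alpha \in H^1(K,G)$ {\em descends}
to a subfield $K_0$ of $K$ if it comes from a $G$-torsor over $K_0$ by
extension of scalars. The least transcendence degree over $k$ of such a
subfield is the {\em essential dimension} $\ed(\alpha)$. For a prime $l$,
one writes $\ed(\alpha;l)$ for the least of the numbers $\ed(\alpha_E)$,
where $E/K$ is finite of degree prime to $l$. Taking maxima over all $K$
and $\alpha$ gives $\ed(G)$ and $\ed(G;l)$.

Reichstein and Youssin~\cite[Theorem 7.8]{RY} bounded these numbers from
below by the rank of a finite abelian subgroup with finite centralizer
(an $l$-subgroup, in the case of $\ed(G;l)$). They worked with semisimple
groups in characteristic zero and used resolution of singularities.
Chernousov and Serre~\cite{CS} recovered many of the resulting bounds at
$l = 2$ in every characteristic other than $2$. The general statement,
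conjectured by Serre, is due to Gille and Reichstein.

\begin{thm} \label{thm.main} {\rm (\cite[Theorem 1.2]{GR})}
Let $G$ be a connected reductive $k$-group and $H \subset G$ a finite
abelian subgroup whose order is invertible in $k$. Then

\smallskip
(a) $\ed(G) \ge \rank H - \rank C_G(H)^0$, and

\smallskip
(b) $\ed(G;l) \ge \rank H - \rank C_G(H)^0$ whenever $H$ is an $l$-group.
\end{thm}

Here $\rank H$ is the least number of generators of $H$, and
$\rank C_G(H)^0$ is the largest dimension of a torus of $G$ that
commutes with $H$.

The aim of this note is to give a simpler proof of Theorem~\ref{thm.main}.
The proof in~\cite{GR} draws on three sources: regular compactifications
of $G$, with Brion's description of their stabilizers; the theorems of
Chernousov, Gille and Reichstein~\cite{CGR,CGR2} on reduction of structure
to a finite subgroup; and the structure of iterated Laurent series fields
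and their Galois groups, combined with a bound on cohomological dimension.
More recently, Ofek~\cite[Theorem 1.2]{Of} proved a comparison between
$\ed(G)$ and $\ed(C_G(H))$ which yields the case of a finite centralizer.
It builds on the Gille--Pianzola theory of loop torsors~\cite{GP}. It
requires an anisotropic $C_G(H)$-torsor and, for (a), a restriction
on $\Char(k)$.

We keep the torsor used in~\cite{GR}, and also the general plan: normalize
a cocycle over a field of definition, then specialize it to $k$. Each of
the three sources is replaced by an argument of a few lines. We work in
a field of Hahn series, where Lemma~\ref{lem.subfield} does the job of
the Galois theory. We ask for the cocycle to be integral rather than
finite, which is arranged by taking a barycenter
(Section~\ref{sect.reduction}). Finally, we specialize it by writing one
element of $G$ in Cartan form and comparing matrix entries
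(Sections~\ref{sect.cartan} and~\ref{sect.torus}). Besides the basic
structure theory of linear algebraic groups over an algebraically closed
field, we quote two classical facts: our Hahn series field is algebraically
closed, and a connected linear group has a maximal torus defined over its
field of definition.

Several steps have antecedents. Reduction to the normalizer of a torus is
also the starting point of~\cite{CGR}, and the barycenter argument is the
easiest case of the Bruhat--Tits fixed point theorem~\cite{BT}.
Proposition~\ref{prop.torus} is a matrix counterpart of the stabilizer
estimates in~\cite[Sections 2 and 3]{GR}. Related comparisons of loop
torsors appear in~\cite[Section 8]{GP} and~\cite{Of}, and, for split torsors,
in~\cite[Section 3]{ORS}. Bounding a transcendence degree by the rank of
a value group is a familiar device in this subject; see~\cite{CS,OR}.

Algebraic groups over $k$ are reduced and are identified with their groups
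of $k$-points. We fix the following notation.
\[ \begin{array}{lcl}
G, \, H & & \text{groups as in Theorem~\ref{thm.main}} \\
n & & \text{the rank of $H$} \\
T \simeq \bbG_m^r & & \text{a maximal torus of $G$} \\
N & & \text{the normalizer of $T$ in $G$}
\end{array} \]

\section{The field of Hahn series}

Order $\bbQ^n$ lexicographically. Let $\Omega$ be the field of formal series
\[ f = \sum_{\gamma \in \bbQ^n} f_\gamma \, t^\gamma \qquad (f_\gamma \in k) \]
whose support is well ordered. Since $k$ is algebraically closed and
$\bbQ^n$ is divisible, $\Omega$ is algebraically closed, in any
characteristic~\cite[Theorem 1]{Mac}. The valuation $v(f)$ of $f \ne 0$ is
the least element of its support. We denote the valuation ring by $\cO$,
and the reduction maps $\cO \to k$ and $G(\cO) \to G(k)$ by a bar.

The abelian group $\Sigma = \Hom(\bbQ^n, k^*)$ acts on $\Omega$ by the
$k$-automorphisms
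\[ \sigma(f) = \sum_\gamma \sigma(\gamma) f_\gamma \, t^\gamma . \]
These preserve $v$, and $\overline{\sigma(f)} = \overline{f}$ for
$f \in \cO$.

\begin{lem} \label{lem.subfield}
Let $F \subset \Omega$ be an algebraically closed subfield, and
put $V = v(F^*)$.

\smallskip
(a) $V$ is a $\bbQ$-subspace of $\bbQ^n$ of dimension at most $\trdeg_k F$.

\smallskip
(b) If $\sigma \in \Sigma$ maps $F$ to itself and is trivial on $V$, then
$\sigma$ fixes $F$ pointwise.
\end{lem}

\begin{proof}
(a) The group $V$ is divisible because $F^*$ is. Elements with linearly
independent valuations are algebraically independent over $k$, since
distinct monomials in them have distinct valuations.

\smallskip
(b) Let $f \in F$. The support of $\sigma(f) - f \in F$ does not meet $V$,
whereas the support of every nonzero element of $F$ does.
\end{proof}

\section{Reduction of structure}
\label{sect.reduction}

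\begin{lem} \label{lem.integral}
Let $\Delta$ be a subgroup of $\Sigma$, let $X$ be a right $G$-torsor over
a subfield $K_0 \subset \Omega^\Delta$, and let $F$ be the algebraic closure
of $K_0$ in $\Omega$. Then there is a point $x \in X(F)$ such that
$\sigma(x) \in x \, G(\cO)$ for every $\sigma \in \Delta$.
\end{lem}

\begin{proof}
The connected $K_0$-group $\Aut_G(X)$ has a maximal torus $T'$ defined over
$K_0$; see~\cite[Theorem 18.2]{Bo}. Each point of $X(F)$ identifies
$\Aut_G(X)_F$ with $G_F$. Let $Z \subset X(F)$ be the set of points which
identify $T'_F$ with $T_F$. It is $\Delta$-stable, and by the conjugacy of
maximal tori it is a single $N(F)$-orbit.

Put $N_0 = N(F) \cap G(\cO)$ and $V = v(F^*)$, and choose $x_0 \in Z$.
Since $N(F) = T(F) N(k)$, we have a bijection
\[ Z/N_0 \longrightarrow V^r, \qquad x_0 \theta N_0 \longmapsto v(\theta)
\qquad \bigl( \theta \in T(F) = (F^*)^r \bigr). \]
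For $\sigma \in \Delta$, write $\sigma(x_0) = x_0 \theta_\sigma w_\sigma$
with $\theta_\sigma \in T(F)$ and $w_\sigma \in N(k)$. Then
\[ \sigma(x_0 \theta) N_0 =
x_0 \, \theta_\sigma \, w_\sigma \sigma(\theta) w_\sigma^{-1} N_0 , \]
so $\sigma$ acts on the $\bbQ$-vector space $V^r$ by the affine map
$\xi \mapsto v(\theta_\sigma) + w_\sigma \cdot \xi$. The $\Delta$-orbits are
finite, because every point of $X(F)$ is defined over a finite extension of
$K_0$. The barycenter of an orbit is a $\Delta$-fixed coset $x N_0$, and
$x$ is the required point.
\end{proof}

\section{The Cartan decomposition}
\label{sect.cartan}

For discrete valuations the next lemma is classical~\cite{IM,BT};
see also~\cite{AHH}. Our valuation is not discrete, so we include a proof,
with no claim of novelty.

\begin{lem} \label{lem.cartan}
$G(\Omega) = G(\cO) \, T(\Omega) \, G(\cO)$.
\end{lem}

\begin{proof}
Let $B^{\pm} = T U^{\pm}$ be opposite Borel subgroups. Realize $G/B^+$ as
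the closed orbit of a point $[w] \in \bbP(W)$, where $W$ is a representation
of $G$ spanned by $Gw$. Given $g \in G(\Omega)$, expand its image in
$\End(W) \otimes_k \Omega$ as a series, and let $0 \ne g_0 \in \End(W)$ be
the leading coefficient.

If $a, b \in G(k)$ and $g_0 b w \ne 0$, then the point $[agbw]$ of
$(G/B^+)(\Omega) = (G/B^+)(\cO)$ reduces to $[a g_0 b w]$. Consider the pairs
$(a,b)$ for which, in addition, this reduction lies in the open cell
$U^- B^+/B^+ \simeq U^-$. They form an open subset of $G \times G$, which
is nonempty: choose $b$ first and then $a$. For such a pair the $\cO$-point
itself lies in the open cell, because $\cO$ is local. In other words,
\[ agb \in U^-(\cO) \, B^+(\Omega) . \]
Apply the same argument to $g^{-1}$, with the signs exchanged, and take
inverses. For $(a,b)$ in a second nonempty open set we obtain
\[ agb \in B^-(\Omega) \, U^+(\cO) . \]
The two open sets meet, as $G$ is connected. Since factorization in
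$U^- T U^+$ is unique, a pair in their intersection satisfies
$agb \in U^-(\cO) \, T(\Omega) \, U^+(\cO)$.
\end{proof}

\section{A torus in the centralizer}
\label{sect.torus}

\begin{prop} \label{prop.torus}
Let $\Delta$ be a subgroup of $\Sigma$, let $\phi \colon \Delta \to H$ be
a surjective homomorphism, and let $g \in G(\Omega)$. Suppose that the cocycle
\[ c_\sigma = g^{-1} \phi(\sigma) \, \sigma(g) \qquad (\sigma \in \Delta) \]
takes values in $G(\cO)$. Then the subgroup
$H_0 = \{ \phi(\sigma) \mid c_\sigma = 1 \}$ of $H$ satisfies
\[ \rank H_0 \le \rank C_G(H)^0 . \]
\end{prop}

The proof uses the following standard lemma.

\begin{lem} \label{lem.lift}
Let $\pi \colon P \to P'$ be a surjective homomorphism of linear algebraic
$k$-groups with unipotent kernel $U$, and suppose that $H \subset P$. Then
$\pi$ is injective on $H$, and $\rank C_{P'}(\pi(H))^0 \le \rank C_P(H)^0$.
\end{lem}

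\begin{proof}
The quotients of the derived series of $U$ are commutative unipotent groups,
so multiplication by $|H|$ is bijective on each of them. Hence
$H \cap U = 1$ and $H^1(H,U) = 1$. If $z \in P$ and $\pi(z)$ centralizes
$\pi(H)$, then $h \mapsto z^{-1} h z h^{-1}$ is a cocycle with values in $U$.
It therefore equals $h \mapsto u^{-1} h u h^{-1}$ for some $u \in U$, and
$z u^{-1}$ centralizes $H$. Thus $C_P(H)$ maps onto $C_{P'}(\pi(H))$, and the
inequality follows~\cite[Proposition 11.14]{Bo}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.torus}]
By Lemma~\ref{lem.cartan}, $g = a \tau b$ with $a, b \in G(\cO)$ and
$\tau \in T(\Omega)$. Replacing $g$ by $\overline{a}^{\,-1} g$ and conjugating
$\phi$ and $H$ accordingly does not change $c_\sigma$, so we may assume that
$\overline{a} = 1$. After moving a factor from $T(\cO)$ into $b$, we may also
assume that the coordinates of $\tau$ are monomials $t^\gamma$. Embed $G$ in
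some $\GL_m$ so that $T$ is diagonal, and order the basis so that
\[ \tau = \diag(t^{\gamma_1}, \dots, t^{\gamma_m}), \qquad
\gamma_1 \le \dots \le \gamma_m . \]
The elements
\[ z_\sigma = \sigma(\tau) \tau^{-1} =
\diag(\sigma(\gamma_1), \dots, \sigma(\gamma_m)) \qquad (\sigma \in \Sigma) \]
form a subgroup $S$ of $T$. Every character of the lattice
$\Lambda = \sum \bbZ \gamma_i$ extends to $\bbQ^n$, so $S$ is the image of the
torus $\Hom(\Lambda, k^*)$. Hence $S$ is a torus.

Cut $m \times m$ matrices into blocks by grouping equal $\gamma_i$ together.
Let $P$ be the group of block upper triangular elements of $G$, and let
$\pi \colon P \to \GL_m$ be the homomorphism which keeps only the diagonal
blocks. Its kernel is unipotent. The elements of $S$ are scalar on each block,
so $S = \pi(S)$ is central in $\pi(P)$.

For $\sigma \in \Delta$, put
$M_\sigma = a^{-1} \phi(\sigma) \, \sigma(a) \, z_\sigma \in G(\cO)$, so that
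$\overline{M_\sigma} = \phi(\sigma) z_\sigma$. The definition of $c_\sigma$
now reads
\begin{equation} \label{e.key}
\tau^{-1} M_\sigma \, \tau = b \, c_\sigma \, \sigma(b)^{-1} .
\end{equation}
The $(i,j)$ entry on the left is $t^{\gamma_j - \gamma_i} (M_\sigma)_{ij}$, and
the right side has entries in $\cO$. So $(M_\sigma)_{ij}$ reduces to $0$
whenever $\gamma_i > \gamma_j$. This says that
$\phi(\sigma) z_\sigma \in P$, and hence $H \subset P$.

Moreover, $M_\sigma$ has the same diagonal blocks as the right side
of~\eqref{e.key}. If $c_\sigma = 1$, the right side reduces to the identity,
so $\pi(\phi(\sigma) z_\sigma) = 1$. Hence $\pi(H_0) \subset S$.
Lemma~\ref{lem.lift}, with $P' = \pi(P)$, now gives
\[ \rank H_0 = \rank \pi(H_0) \le \dim S \le \rank C_P(H)^0
\le \rank C_G(H)^0 . \qedhere \]
\end{proof}

\section{Proof of Theorem~\ref{thm.main}}
\label{sect.proof}

We prove both parts at once. In part (a) put $\mu = k^*$. In part (b) let
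$\mu \subset k^*$ be the group of roots of unity of $l$-power order. In
either case $\mu$ is divisible, and we can fix an embedding
$H \subset \mu^n = \Hom(\bbZ^n, \mu)$. Set
\[ \Delta = \{ \sigma \in \Hom(\bbQ^n, \mu) \mid \sigma|_{\bbZ^n} \in H \}
\subset \Sigma . \]
Restriction to $\bbZ^n$ is a surjective homomorphism
$\phi \colon \Delta \to H$.

Let $t_1, \dots, t_n \in \Omega$ be the monomials whose exponents are the
standard basis vectors. The group $H$ acts faithfully on
$L = k(t_1, \dots, t_n)$ by rescaling the variables, and $\sigma \in \Delta$
acts on $L$ as $\phi(\sigma)$. Put $K = L^H$. The inclusion
$\Gal(L/K) = H \hookrightarrow G$ is a cocycle. Its class
$\alpha \in H^1(K,G)$ is a {\em loop torsor} in the sense of~\cite{GR}.

Let $E = K$ in part (a), and let $E/K$ be any finite extension of degree
prime to $l$ in part (b). Suppose that $\alpha_E$ comes from a $G$-torsor $X$
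over a subfield $K_0 \subset E$ of transcendence degree $d$. We must
show that
\begin{equation} \label{e.goal}
\rank H \le d + \rank C_G(H)^0 .
\end{equation}

We may assume that $E \subset \Omega^\Delta$. This is clear in (a). In (b),
the number of $K$-embeddings $E \to \Omega$ is the separable degree of $E/K$,
which is prime to $l$. The abelian group $\Delta$ is divisible by every
integer prime to $l$, since raising to such a power is an automorphism of both
$\mu$ and $H$. So $\Delta$ permutes the embeddings through a finite
$l$-group, and fixes one of them.

By the definition of $\alpha$, there is a point $y \in X(\Omega)$ with
$\sigma(y) = y \, \phi(\sigma)$ for all $\sigma \in \Delta$. Let $F$ be the
algebraic closure of $K_0$ in $\Omega$, take $x \in X(F)$ as in
Lemma~\ref{lem.integral}, and write $x = yg$ with $g \in G(\Omega)$. Then
\[ \sigma(x) = x \, c_\sigma , \qquad \text{where} \quad
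c_\sigma = g^{-1} \phi(\sigma) \, \sigma(g) \in G(\cO) . \]
By Proposition~\ref{prop.torus}, the group
$H_0 = \{ \phi(\sigma) \mid \sigma(x) = x \}$ has rank at most
$\rank C_G(H)^0$.

It remains to show that $\rank (H/H_0) \le d$. Put $V = v(F^*)$. By
Lemma~\ref{lem.subfield}(a), $V \cap \bbZ^n$ is a lattice of rank $e \le d$.
Consider the restriction map
\[ \rho \colon H \longrightarrow \Hom(V \cap \bbZ^n, \mu) \simeq \mu^e . \]
Its image has rank at most $e$, so it suffices to check that
$\ker \rho \subset H_0$. An element $h \in \ker \rho$ is a homomorphism from
the subgroup $\bbZ^n/(V \cap \bbZ^n)$ of $\bbQ^n/V$ to the divisible group
$\mu$. It therefore extends to some $\sigma \in \Delta$ which is trivial
on $V$. This $\sigma$ fixes $K_0$, so it maps $F$ to itself, and by
Lemma~\ref{lem.subfield}(b) it fixes $F$ pointwise. In particular
$\sigma(x) = x$, and $h = \phi(\sigma) \in H_0$. This proves~\eqref{e.goal}
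and Theorem~\ref{thm.main}. \qed

\begin{remark}
The abstract of~\cite{GR} states the bound for every connected linear group
$G$. Both parts follow in that generality. Indeed, the loop torsor of $G$
induces the loop torsor of the reductive group $G' = G/R_u(G)$, and passing to
an induced torsor does not increase essential dimension. On the other hand,
Lemma~\ref{lem.lift} shows that $H$ embeds in $G'$ and that
$\rank C_{G'}(H)^0 \le \rank C_G(H)^0$.
\end{remark}

\section{An example}

The objects in the proof are easy to see in the setting
of~\cite[Example 9.1]{GR}.

\begin{example}
Let $\Char(k) \ne 2$, let $G = \GO_n$ with $n$ odd, and let $H$ consist of
the matrices $h = \diag(h_1, \dots, h_n)$ with $h_i = \pm 1$. Here $C_G(H)^0$
is the group of scalars. Taking $g = t_1^{-1} I$ turns the cocycle defining
$\alpha$ into $h \mapsto h_1^{-1} h$, which depends only on the action of $h$
on $k(t_2/t_1, \dots, t_n/t_1)$. Thus $\alpha$ descends to a field of
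transcendence degree $d = n-1$. The torus $S$ is the group of scalars,
$H_0 = \{ \pm I \}$, and~\eqref{e.goal} is an equality. Hence
$\ed(\alpha) = \ed(\alpha;2) = n-1$.
\end{example}

\end{document}
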